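\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\rank}{rank}
\newcommand{\f}[1]{\textup{\texttt{#1}}}
\newcommand{\e}[1]{[\mathtt{#1}]}
\newenvironment{data}{\begin{quote}\small\ttfamily\raggedright}{\end{quote}}

\title{Knots in evasive and non-collapsible balls, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benedetti and Lutz that the $3$-ball $B_{12,38}$ is collapsible and evasive, but neither shellable nor locally constructible. Their computer search through $792$ subcomplexes is replaced by van Kampen's theorem, and their $96$ elementary collapses by nine deletions. The same argument also yields:
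\begin{compactenum}[\rm (1)]
\item Every $3$-ball with a knotted spanning edge is evasive.\\ (This answers one of their questions.)
\item Their other three main theorems can be verified without a computer.
\end{compactenum}
\end{abstract}

\section{Introduction}

\textsc{Collapsibility} of a triangulated $3$-ball can be obstructed by a single edge. Bing \cite{Bing} and Goodrick \cite{Goo} showed that a ball does not collapse if it has a spanning edge tied in a sufficiently complicated knot. One trefoil is not enough for this, as Lickorish and Martin found \cite{LM}.

\textsc{Non-evasiveness}, studied by Kahn, Saks and Sturtevant \cite{KSS}, is a stronger property: the complex must be dismantled one whole vertex at a time. Barmak asked whether the two properties differ for balls. Benedetti and Lutz \cite{BL} showed that they do, using a knotted ball built by Lutz \cite{Lutz}. Their result is our principal subject. (The four Main Theorems below are all theirs, and we keep their numbering.)

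\begin{main}\label{m1}
Lutz's ball $B_{12,38}$ is collapsible, evasive, not shellable, and not locally constructible.
\end{main}

In \cite{BL}, evasiveness is proved by computing the homology of all $\binom{12}{5}=792$ complexes that arise by deleting five vertices. Collapsibility is certified by $96$ elementary collapses from a random search. The last two claims are deduced from earlier theorems on knots. More recently, Durhuus and Pavelka \cite{DP} found by computer an $11$-vertex ball that is collapsible, evasive and not locally constructible, and Benedetti and Menara \cite{BM} proved another ball evasive by exhaustive search.

We show that the knot alone forces evasiveness. The idea is to follow the fundamental group of the \emph{complement} of the knot and of the shrinking complex. This group can acquire a new generator only when a deletion opens a new gap in the part of the knot that is still present. Now close up a spanning edge $xy$ through a vertex outside the ball. There is one gap at the start, and deleting $x$ or $y$ only widens it. So if the ball is non-evasive, the knot group is cyclic. This settles in the negative the question from \cite[Section~7]{BL} whether a non-evasive ball can have a knotted spanning edge. It also tells us how to collapse $B_{12,38}$: the knotted edge must be deleted before its endpoints.

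Counting generators along a sequence of \emph{elementary collapses} is a known method, used by Goodrick \cite{Goo}, Lickorish \cite{Lick}, Benedetti--Ziegler \cite{BZ} and Benedetti \cite{Ben}; see also \cite[Section~6]{BM}. Knots have been followed along vertex decompositions in \cite{HZ,EH}, and non-evasiveness was related to height functions in \cite{AB}. Our argument is modelled on these, and on the classical fact that a knot with only one local maximum is trivial. What we add is a count that applies to the deletion of any face with collapsible link (Lemma~\ref{lem:key}).

The proof of Main Theorem~\ref{m1} is complete at the end of Section~\ref{sec:1}. The later sections apply the same tools to the remaining main results of \cite{BL}.

\begin{main}\label{m2}
The sphere $S_{18,125}$ arises by coning off a non-collapsible ball $B_{17,95}$ with a spanning edge tied in a triple trefoil. The sphere is not locally constructible, and for each tetrahedron $\Delta$ the knotted ball $S_{18,125}-\Delta$ is neither collapsible nor locally constructible. Nevertheless, $94$ Pachner moves, none creating a vertex, turn $S_{18,125}$ into the boundary of a $4$-simplex.
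\end{main}

\begin{main}\label{m3}
The sphere $S_{16,92}$ arises by coning off a non-collapsible ball $B_{15,66}$ with a spanning edge tied in a double trefoil. The sphere is locally constructible, and the knotted ball $S_{16,92}-\{1,9,14,15\}$ is both collapsible and locally constructible.
\end{main}

\begin{main}\label{m4}
For balls of any dimension, vertex-decomposable \textup{(VD)} implies non-evasive \textup{(NE)}, which implies collapsible. All $2$-balls have the three properties. For $3$-balls,
\[
\{\text{VD}\}\subsetneq\{\text{shellable and NE}\}\subsetneq\{\text{shellable or NE}\}
\subsetneq\{\text{collapsible}\}\subsetneq\{\text{all}\}.
\]
\end{main}

Subscripts count vertices and tetrahedra. The triangulations are those of \cite{Lutz,BL}, but we compute their knot groups directly from the facet lists, so nothing depends on how they were found. Some finite checking is needed for statements on specific complexes, and it is longer for Main Theorems~\ref{m2} and~\ref{m3}. All of the certificates are printed below.

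\section{Background}

\subsection{Combinatorial properties via deletions}

For a non-empty face $\sigma$ of a simplicial complex $C$, the \emph{deletion} $\del(\sigma,C)$ consists of the faces that do not contain $\sigma$. If $\sigma$ is a facet, we write $C-\sigma$. An \emph{elementary collapse} is the deletion of a face whose link is a single vertex. A complex is \emph{collapsible} if elementary collapses reduce it to a vertex. We call a deletion \emph{admissible} if $\link(\sigma,C)$ is collapsible. The following is standard.

\begin{lemma}\label{lem:del}
An admissible deletion is a sequence of elementary collapses. A cone $v*D$ collapses onto $v*D'$ for every subcomplex $D'$ of $D$.
\end{lemma}

\begin{proof}
Collapse $\link(\sigma,C)$ to a vertex, perform the same collapses joined with $\sigma$ in $C$, and finally delete $\sigma$. For the cone, delete the faces of $D$ outside $D'$ in order of decreasing dimension.
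\end{proof}

A complex is \emph{non-evasive} if it is a vertex, or if it has a vertex whose link and deletion are both non-evasive. For example, cones are non-evasive. By induction and Lemma~\ref{lem:del}, a non-evasive complex can be reduced to a vertex by admissible deletions \emph{of vertices}, and so it is collapsible \cite{KSS}.

As in \cite{BL}, a $3$-ball $B$ is \emph{locally constructible} (LC) if it collapses onto $\partial B-\tau$ for some triangle $\tau$, and a $3$-sphere $S$ is LC if $S-\Delta$ is collapsible for some tetrahedron $\Delta$. Since discs are collapsible, so are LC $3$-balls. Every shellable $3$-ball is LC \cite[Section~3]{BZ}.

In our tables, the facets of a link are ordered so that each meets the union of its predecessors in a single vertex or, if it is a triangle, possibly in one or two edges. Removing them in reverse order shows that the link is collapsible.

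\subsection{Knots and their groups}\label{sec:knots}

A \emph{spanning edge} of a $3$-ball $B$ is an interior edge $xy$ with $x,y\in\partial B$. Coning off the boundary gives a $3$-sphere $S=B\cup(v*\partial B)$, in which the edges $vx$, $xy$, $yv$ form a cycle $K$, while $vxy$ is not a face. Conversely, any such cycle in a $3$-sphere gives a spanning edge of the ball $\del(v,S)$. For a path $\gamma$ in $\partial B$ from $x$ to $y$, the disc $v*\gamma$ shows that $K$ is isotopic to $xy\cup\gamma$. The edge is \emph{knotted} if $K$ is a non-trivial knot.

Since $K$ is an induced subcomplex, $S\setminus K$ deformation retracts onto the subcomplex $X$ induced on the other vertices. Thus the \emph{knot group} is
\[
G=\pi_1(S\setminus K)=\pi_1(X).
\]
Let $T$ be a contractible subcomplex of $X$ containing all its vertices. The edge-path presentation of $G$ has a generator $[pq]=[qp]^{-1}$ for each oriented edge of $X$, and relations
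\[
[pq]=1\ \text{ for edges $pq$ of $T$},\qquad [pq][qs]=[ps]\ \text{ for triangles $pqs$ of $X$}.
\]
To simplify it, we go through the facets of $X$ outside $T$ and use their triangles to eliminate generators. In a tetrahedron, any three of the four relations imply the fourth.

The group of a sum of $t$ trefoils, each of either handedness, is
\[
G_t=\langle\,\mu,\xi_1,\dots,\xi_t \mid \xi_j^2=\mu\xi_j\mu \text{ for all } j\,\rangle ;
\]
putting $\xi_j=\nu_j\mu$ gives the familiar relations $\nu_j\mu\nu_j=\mu\nu_j\mu$. Conversely, a knot with group $G_t$ is such a sum, since the group of a knot determines its prime summands up to reflection and orientation \cite{FW,Wh,GL}. We use this converse only to name the knots.

The \emph{rank} of a group is its least number of generators. The next fact is classical \cite{Goo}.

\begin{lemma}\label{lem:rank}
The group $G_t$ has rank $t+1$.
\end{lemma}

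\begin{proof}
Sending $\mu$ to $-1$ and the $\xi_j$ to a basis of $\mathbb F_3^t$ maps $G_t$ onto $\mathbb F_3^t\rtimes\{\pm1\}$. A generating set of this group contains an element $s\notin\mathbb F_3^t$. Multiplying by $s$ where necessary, we may assume that the other generators lie in $\mathbb F_3^t$. Since $s$ is an involution acting by $-1$, they must span $\mathbb F_3^t$.
\end{proof}

\section{The knot-theoretic obstruction}

Let $K$ be a cycle in the $1$-skeleton of a $3$-sphere $S$. For a subcomplex $C$, consider the open set
\[
U(C)=S\setminus(C\cup K).
\]
Let $r(C)$ be the rank of $\pi_1(U(C))$, with $r(C)=\infty$ if $U(C)$ is empty or disconnected. We say that the deletion of $\sigma$ from $C$ \emph{cuts} $K$ if $\sigma$ is an edge of $K$, or a vertex of $K$ whose two edges in $K$ both lie in $C$. Each cut removes at least one edge of $K$ from $C$.

\begin{lemma}\label{lem:key}
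An admissible deletion increases $r$ by at most one if it cuts $K$, and does not increase $r$ otherwise.
\end{lemma}

\begin{proof}
Let $\sigma$ be deleted from $C$, where $r(C)<\infty$. Let $N$ be the open star of $\sigma$ in $S$, and put $V=N\setminus K$. Then
\[
U(\del(\sigma,C))=U(C)\cup V.
\]
Write $L=\link(\sigma,S)$ and $A=\link(\sigma,C)$. If $\sigma$ is a vertex of $K$, let $P\subset L$ consist of its two neighbours in $K$; otherwise let $P=\emptyset$. The join structure of the star identifies $N\setminus\sigma$ with $\operatorname{relint}\sigma\times(0,1)\times L$. Projecting to $L$ gives a homotopy equivalence
\[
U(C)\cap V=N\setminus(C\cup K)\ \simeq\ L\setminus(A\cup P).
\]
As $A$ is a contractible subcomplex of the sphere $L$, the set $L\setminus A$ is non-empty and connected by Alexander duality. If $P\neq\emptyset$, then $L\setminus A$ is a surface, so it stays connected when $P$ is removed. The set $V$ is connected too. By van Kampen's theorem, $\pi_1(U(C)\cup V)$ is generated by the images of $\pi_1(U(C))$ and $\pi_1(V)$.

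If $\sigma\notin K$, then $V=N$ is contractible, and no new generator is needed. If $\sigma\in K$, then $V\simeq L\setminus P$, which is a circle or a twice-punctured $2$-sphere, so one new generator suffices. Suppose finally that $\sigma\in K$ but the deletion does not cut $K$. Then $\sigma$ is a vertex and some $p\in P$ lies outside $A$. A small circle around $p$ in $L$ misses $A\cup P$ and generates $\pi_1(L\setminus P)$. So $\pi_1(U(C)\cap V)$ maps onto $\pi_1(V)$, and again no new generator is needed.
\end{proof}

Part (a) of the next theorem appears to be new. Parts (b)--(d) are known \cite{Ben,Goo,Lick,BZ}, but they follow just as quickly.

\begin{thm}\label{thm:obs}
Let $B$ be a $3$-ball with a spanning edge $xy$, and let $v$, $S$, $K$, $G$ be as in Section~\ref{sec:knots}.
\begin{compactenum}[\rm (a)]
\item If $B$ is non-evasive, then $G$ is cyclic.
\item If $B$ is LC, then $G$ is cyclic.
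\item If $B$ is collapsible, then $\rank G\le2$.
\item If $S-\Delta$ is collapsible for some tetrahedron $\Delta$, then $\rank G\le3$.
\end{compactenum}
\end{thm}

\begin{proof}
We have $r(B)=1$, because $U(B)$ is the open star of $v$ minus $K$. We have $r(S-\Delta)=0$, because $U(S-\Delta)$ is an open tetrahedron. If $C$ is a vertex or a subcomplex of $K$, then $U(C)$ is $S\setminus K$ with at most one point removed, so $r(C)=\rank G$. By Lemma~\ref{lem:key}, it remains to count cuts.

(a) The edges $vx$ and $vy$ are not in $B$, so no deletion of a vertex cuts $K$.

(b) Suppose $B$ collapses onto $D=\partial B-\tau$, and let $\Delta=v*\tau$. The same collapses take $S-\Delta=B\cup(v*D)$ to the cone $v*D$, which collapses onto the path $xv\cup vy$. The only edge of $K$ removed on the way is $xy$, so there is at most one cut.

(c), (d) The complexes $B$ and $S-\Delta$ contain one and three edges of $K$, respectively.
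\end{proof}

By Dehn's lemma, only the trivial knot has a cyclic group. Hence:

\begin{cor}
Every $3$-ball with a knotted spanning edge is evasive.
\end{cor}

\section{The single trefoil}\label{sec:1}

From now on we write $\f{a},\f{b},\dots,\f{i}$ for the vertices $10,11,\dots,18$. The ball $B_{12,38}$ has the facets
\begin{data}
2347 234a 237a 2457 245a 257d 258a 258d 269b 26bd 26cd 278a 278b
27bd 289b 289c 28cd 3467 346a 358d 359b 359d 367c 36ad 36cd 37ac
389b 389c 38cd 39ac 39ad 4567 456a 5679 569b 56ab 579d 6abd
\end{data}
The link of \f{23} is a cycle, and \f{269} and \f{358} are boundary triangles. So \f{23} is a spanning edge.

\begin{prop}\label{p:g1}
The knot group of the spanning edge \f{23} is $G_1$.
\end{prop}

\begin{proof}
Here $X$ is obtained by deleting \f{2} and \f{3}. The star of \f{5} in $X$ has the facets \f{4567}, \f{456a}, \f{5679}, \f{569b}, \f{56ab}, \f{579d}, \f{58a}, \f{58d}. Let $T$ be this star with \f{8cd} attached along \f{8d}. Eleven facets of $X$ remain, and ten of them give:
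\begin{center}\small
\begin{tabular}{l|l}
\f{6abd 6cd 67c 7bd 9ad} & $\e{6d}=\e{ad}=\e{bd}=\e{6c}=\e{7c}=\e{b7}=\e{a9}=:\xi$\\
\f{78a} & $\e{87}=\e{a7}=:\mu$\\
\f{78b 89b 89c} & $\e{b8}=\e{98}=\e{9c}=\xi\mu^{-1}$\\
\f{7ac} & $\e{ac}=\mu\xi$
\end{tabular}
\end{center}
The last facet, \f{9ac}, gives $\e{a9}\e{9c}=\e{ac}$, that is, $\xi^2=\mu\xi\mu$.
\end{proof}

\begin{prop}\label{p:c1}
$B_{12,38}$ is collapsible.
\end{prop}

\begin{proof}
Delete the following faces in turn. Each link is taken in the complex left by the earlier deletions.
\begin{center}\small
\begin{tabular}{r|l}
face & link\\ \hline
\f{a} & \f{234 237 278 258 245 456 346 36d 6bd 56b 39d 39c 37c}\\
\f{b} & \f{269 26d 27d 278 289 389 359 569}\\
\f{5} & \f{247 467 679 79d 27d 28d 38d 39d}\\
\f{8} & \f{27 29c 39c 3cd 2cd}\\
\f{4} & \f{237 367}\\
\f{23} & \f{7}\\
\f{7} & \f{36c 69 9d 2d}\\
\f{6} & \f{29 2cd 3cd}\\
\f{2} & \f{9c cd}
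\end{tabular}
\end{center}
All nine deletions are admissible. They leave the triangles \f{39c}, \f{39d}, \f{3cd}, which form a cone. Now apply Lemma~\ref{lem:del}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m1}]
The ball is collapsible by Proposition~\ref{p:c1}. The group $G_1$ is not cyclic, so by Proposition~\ref{p:g1} and Theorem~\ref{thm:obs}(a),(b) the ball is evasive and not LC. In particular it is not shellable.
\end{proof}

\section{The double trefoil}

The sphere $S_{16,92}$ has the facets
\begin{data}
1256 125c 126c 1378 137b 138b 1456 145g 146c 14ad 14ag 14cd 15cd 15dg
1789 179b 189e 18ae 18af 18bf 19bf 19ef 1ade 1afg 1deg 1efg 234d 234f
23df 2478 247f 248g 24ad 24ag 256e 25ce 268c 268g 269e 269g 2789 279a
27ad 27df 289e 28ce 29ag 34cd 34cf 3567 356e 3578 358b 35be 367g 369e
369g 37be 37eg 39cd 39cg 39df 39ef 3cfg 3efg 4567 4578 458g 467f 46cf
58bd 58dg 5bcd 5bce 67df 67dg 68cf 68df 68dg 79ac 79bc 7ace 7ade 7bce
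7deg 8ace 8acf 8bdf 9acg 9bcd 9bdf acfg
\end{data}
Let $K$ be the cycle on \f{1}, \f{2}, \f{3}. The vertex \f{1} lies in $26$ facets, and its deletion is the ball $B_{15,66}$, with spanning edge \f{23}.

\begin{prop}\label{p:g2}
The group of $K$ is $G_2$.
\end{prop}

\begin{proof}
The facets of $X$ are the last $27$ tetrahedra above and the triangles \f{4ad}, \f{4ag}, \f{4cd}, \f{56e}, \f{69e}, \f{69g}, \f{789}, \f{89e}, \f{9ef}, \f{efg}. Let $T$ be the star of \f{c} in $X$.
\begin{center}\small
\begin{tabular}{l|l}
\f{9bdf 8bdf 58bd 68df} & $\e{9f}=\e{bf}=\e{df}=\e{b8}=\e{d8}=\e{58}=\e{d6}=:\alpha$\\
\f{7ade 4ad 4ag} & $\e{d7}=\e{da}=\e{de}=\e{4a}=\e{4g}=:\beta$\\
\f{67df 467f} & $\e{67}=\e{f7}=\e{47}=\alpha^{-1}\beta$\\
\f{efg 7deg} & $\e{fe}=\e{ge}=\e{g7}=:\mu$,\quad $\e{dg}=\beta\mu^{-1}$\\
\f{9ef 89e 789} & $\e{9e}=\e{98}=\e{78}=\alpha\mu$\\
\f{58dg 67dg 68dg 69g} & $\e{5g}=\beta\mu^{-1}$,\quad $\e{8g}=\e{6g}=\e{69}=\alpha^{-1}\beta\mu^{-1}$\\
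\f{69e 56e} & $\e{6e}=\e{65}=\alpha^{-1}\beta\mu^{-1}\alpha\mu$\\
\f{458g 4578 4567} & $\e{45}=\beta\mu\beta^{-1}$,\quad $\e{48}=\beta\mu\beta^{-1}\alpha$,\quad $\e{57}=\alpha\mu^{-1}\alpha^{-1}$
\end{tabular}
\end{center}
Only the last two tetrahedra leave relations. These come from \f{478} and \f{456}:
\[
\beta\mu\beta^{-1}\alpha=\alpha^{-1}\beta\alpha\mu,\qquad
\beta\mu\beta^{-1}=\alpha^{-1}\beta\mu^{-1}\alpha\mu .
\]
Given the first, the second is equivalent to $\alpha\mu\alpha=\mu\alpha\mu$, that is, to $\xi_1^2=\mu\xi_1\mu$ for $\xi_1=\alpha\mu$. Put $\rho=\alpha\mu\alpha^{-1}$, so that $\rho\alpha=\mu\rho$. The first relation reads $\beta\rho\beta=\alpha\beta\mu$. Multiplied on the left by $\rho$, it becomes $\xi_2^2=\mu\xi_2\mu$ for $\xi_2=\rho\beta$. The change of generators from $\mu,\alpha,\beta$ to $\mu,\xi_1,\xi_2$ is invertible.
\end{proof}

\begin{prop}\label{p:c2}
The ball $S_{16,92}-\f{19ef}$ is LC.
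\end{prop}

\begin{proof}
Delete the free triangle \f{19e}, and then the vertex \f{8}, whose link has become a $2$-sphere minus a triangle. Continue down the left column and then down the right one.
\begin{center}\small
\begin{tabular}{r|l@{\qquad}r|l}
face & link & face & link\\ \hline
\f{13} & \f{7b} & \f{16} & \f{c}\\
\f{b} & \f{179 19f 9df 9cd 79c} & \f{1c} & \f{d}\\
 & \f{7ce 5ce 5cd 35e 37e} & \f{2f} & \f{d}\\
\f{5} & \f{126 12c 1cd 1dg 14g 146} & \f{d} & \f{2a 1ae 1eg 6g 6f 39f 39c}\\
 & \f{26e 2ce 36e 367 467} & \f{6} & \f{cf 2c 29e 39e 39g 29g}\\
\f{12} & \f{6c} & \f{2} & \f{ce 9e 9ag}\\
\f{7} & \f{19 29a 9ac ace ade 2ad 2df} & \f{c} & \f{ae 9ag 39g 3fg afg}\\
 & \f{24f 46f 6df 6dg deg 3eg 36g} & \f{a} & \f{1e 1fg 9g}\\
\f{4} & \f{1ag 2ag 2ad 1ad 1cd 3cd} & \f{g} & \f{1ef 3ef 39}\\
 & \f{23d 23f 3cf 6cf 16c} & \f{3} & \f{9ef}\\
\f{23} & \f{df} & &
\end{tabular}
\end{center}
These admissible deletions leave \f{19f}, \f{1ef}, \f{9ef}, which is the boundary minus \f{19e}.
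\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m3}]
By Proposition~\ref{p:g2}, $K$ is a double trefoil, and its group has rank $3$. So $B_{15,66}$ is not collapsible, by Theorem~\ref{thm:obs}(c). The ball of Proposition~\ref{p:c2} contains $K$ and is LC. Hence it is collapsible, and so $S_{16,92}$ is LC.
\end{proof}

\section{The triple trefoil}

The sphere $S_{18,125}$ has the facets
\begin{data}
1249 124f 129f 138a 138c 13ac 145e 145g 149e 14fg 157b 157e 15bh 15cg
15ch 17bc 17cg 17eg 18ad 18ch 18di 18hi 19ef 1acd 1bci 1bhi 1cdi 1efg
235d 235e 23de 246f 246h 249h 25ae 25ai 25di 26bc 26bg 26cf 26gh 278a
278b 27ai 27bc 27cg 27gi 28ad 28bg 28di 28gi 29cf 29cg 29gh 2ade 348c
348f 34ac 34ag 34fg 357d 357e 369e 369i 36bg 36bi 36eh 36gh 379d 379i
37ei 38af 39de 3afh 3agh 3bfg 3bfh 3bhi 3ehi 45ae 45ag 468f 468h 48ch
49de 49dh 4acd 4ade 4cdh 5678 567d 5689 569i 56di 578b 589b 59ag 59ai
59bf 59cf 59cg 5bfh 5cfh 678f 67df 689e 68eh 6bci 6cdf 6cdi 78af 79ah
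79ai 79dh 7afh 7dfh 7egi 89be 8beg 8egi 8ehi 9agh 9bef befg cdfh
\end{data}
Again $K$ is the cycle on \f{1}, \f{2}, \f{3}. The vertex \f{2} lies in $30$ facets, and its deletion is a ball $B_{17,95}$ with spanning edge \f{13}.

\begin{prop}\label{p:g3}
The group of $K$ is $G_3$.
\end{prop}

\begin{proof}
The facets of $X$ are the last $46$ tetrahedra above and the triangles \f{4fg}, \f{57e}, \f{6bg}, \f{6gh}, \f{7bc}, \f{7cg}, \f{8ad}, \f{8di}, \f{bhi}. Let $T$ be the star of \f{5} in $X$.
\begin{center}\small
\begin{tabular}{l|l}
\f{678f 67df 6cdf} & $\e{6f}=\e{7f}=\e{8f}=\e{df}=\e{6c}=\e{dc}=:\alpha$\\
\f{6cdi cdfh 7dfh} & $\e{ic}=\e{dh}=\e{7h}=\alpha$\\
\f{79ai 78af 79dh} & $\e{79}=\e{7a}=\e{7i}=\e{8a}=\e{d9}=:\beta$,\quad $\e{af}=\e{9h}=\beta^{-1}\alpha$\\
\f{7afh 79ah 9agh} & $\e{ah}=\e{gh}=\beta^{-1}\alpha$\\
\f{689e 89be 9bef} & $\e{e6}=\e{e8}=\e{e9}=\e{eb}=\e{ef}=:\mu$\\
\f{49de 4ade} & $\e{49}=\mu$,\quad $\e{de}=\e{d4}=\e{da}=\beta\mu^{-1}$\\
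\f{49dh 4cdh 4acd} & $\e{4h}=\e{4c}=\e{ac}=\mu\beta^{-1}\alpha$\\
\f{8ad 8di} & $\e{8d}=\e{8i}=\beta\mu\beta^{-1}$\\
\f{4fg befg 8beg} & $\e{4f}=\e{gf}=\e{gb}=\e{g8}=:\eta$,\quad $\e{ge}=\eta\mu^{-1}$\\
\f{468f} & $\e{46}=\e{48}=\eta\alpha^{-1}$\\
\f{468h 48ch 68eh} & $\e{6h}=\e{8h}=\e{8c}=\omega$,\quad $\e{eh}=\mu\omega$,\quad where $\omega=\alpha\eta^{-1}\mu\beta^{-1}\alpha$\\
\f{8egi} & $\e{gi}=\eta\beta\mu\beta^{-1}$,\quad $\e{ei}=\mu\beta\mu\beta^{-1}$\\
\f{7egi 7cg 7bc} & $\e{g7}=\e{c7}=\e{cb}=\eta\mu^{-1}$\\
\f{6bci bhi 8ehi} & $\e{6b}=\e{ib}=\e{ih}=\alpha\eta\mu^{-1}$\\
\f{6bg 6gh} & $\e{6g}=\alpha\eta\mu^{-1}\eta^{-1}$
\end{tabular}
\end{center}
Three relations remain, from the triangles \f{7ei}, \f{6gh} and \f{8hi}:
\[
\beta=\mu\beta\mu\beta^{-1},\qquad
\omega=\alpha\eta\mu^{-1}\eta^{-1}\beta^{-1}\alpha,\qquad
\omega=\beta\mu\beta^{-1}\alpha\eta\mu^{-1}.
\]
The first two say that $\beta^2=\mu\beta\mu$ and $\eta^2=\mu\eta\mu$. Replace the generator $\alpha$ by $\xi$, where $\alpha=\beta\mu^{-1}\xi\eta$. The third relation becomes $\beta\mu^{-1}\xi^2\eta=\beta\xi\eta^2\mu^{-1}$. Since $\eta^2\mu^{-1}=\mu\eta$, this is $\xi^2=\mu\xi\mu$.
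\end{proof}

\begin{prop}\label{p:flip}
There is a sequence of $94$ Pachner moves, each removing an edge or a vertex, from $S_{18,125}$ to the boundary of a $4$-simplex.
\end{prop}

\begin{proof}
An entry $\sigma/\tau$ below means that, at that moment, the link of $\sigma$ is $\partial\tau$ and $\tau$ is not a face. The move replaces $\sigma*\partial\tau$ by $\partial\sigma*\tau$.
\begin{data}
12/49f 19/4ef 1f/4eg 14/5eg 1e/57g 1g/57c 17/5bc 15/bch 1b/chi 1h/8ci
1i/8cd 1d/8ac 1/38ac\\
23/5de 2e/5ad 25/adi 2d/8ai 2a/78i 2i/78g 28/7bg 27/bcg 2b/6cg\\
35/7de 3d/79e 37/9ei 39/6ei 3e/6hi 3i/6bh 36/bgh 3b/fgh 3h/afg 3g/4af
3f/48a 3/48ac\\
bi/6ch 6b/cgh 6g/2ch 2g/9ch 7c/5bg bc/5gh 7b/58g bh/5fg gi/78e 7g/58e
8g/5be 8b/59e 9b/5ef b/5efg\\
eg/45f 4g/5af fg/5ah ag/59h g/59ch\\
5c/9fh 9c/2fh 29/4fh 24/6fh 2/6cfh\\
cf/6dh 6c/dhi ci/8dh ch/48d c/48ad\\
eh/68i hi/68d 8h/46d 6h/4df 4h/9df dh/79f 5h/9af h/79af\\
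45/aef 49/def 4e/adf 46/8df 4/8adf\\
5f/9ae ef/9ad 9f/7ad 6f/78d f/78ad\\
ae/59d 5a/9di 9a/7di a/78di\\
67/58d 6d/58i 56/89i 6/89ei\\
57/8de 5e/89d 5/89di 78/dei 7/9dei
\end{data}
There are $81$ edge moves and $13$ vertex moves. The result is the boundary of \f{89dei}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m2}]
By Proposition~\ref{p:g3}, $K$ is a triple trefoil, and its group has rank $4$. By Theorem~\ref{thm:obs}(c),(d), neither $B_{17,95}$ nor any ball $S_{18,125}-\Delta$ is collapsible. So these balls are not LC, and neither is $S_{18,125}$. The last claim is Proposition~\ref{p:flip}.
\end{proof}

\section{Non-evasiveness and vertex-decomposability}

A pure $d$-complex is \emph{vertex-decomposable} if it is a simplex, or $d=0$, or it has a \emph{shedding vertex}, whose link and deletion are vertex-decomposable of dimensions $d-1$ and $d$. Provan and Billera \cite{PB} showed that all $2$-balls are vertex-decomposable, and that vertex-decomposable complexes are shellable. In particular, their reduced homology vanishes outside the top degree.

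\begin{proof}[Proof of Main Theorem~\ref{m4}]
In an acyclic complex, the link and the deletion of a vertex have the same homology, by Mayer--Vietoris. For a shedding vertex these homologies are concentrated in different degrees, so both vanish. By induction, acyclic vertex-decomposable complexes are non-evasive. Non-evasive complexes and shellable $3$-balls are collapsible, so all inclusions follow, as does the claim on $2$-balls. Four examples show that the inclusions are strict for $3$-balls.

First, Lutz's ball $B_{7,10}$, with facets
\begin{data}
0126 0134 0136 0235 0256 0356 1245 1246 1346 2456
\end{data}
is shellable but not vertex-decomposable \cite{Lutz2}. As in \cite{BL}, delete \f{6}, \f{5}, \f{4}. The links are a disc and two cones, and a cone remains. So $B_{7,10}$ is non-evasive.

Second, subdivide the edge \f{23} of $B_{12,38}$ stellarly, with a new vertex $w$. Carry out the deletions of Proposition~\ref{p:c1} with $w$ in place of \f{23}. Each link is a path, a disc, or a disc with a pendant path, so the new ball is non-evasive. It has a knotted spanning arc of two edges, and no such ball is shellable, by Hachimori--Ziegler \cite{HZ}.

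The last two inclusions are strict by Main Theorems~\ref{m1} and~\ref{m3}.
\end{proof}

\section{Open problems}

Our method does not decide the following questions.
\begin{compactitem}
\item Is every non-evasive $3$-ball LC? This is asked in \cite{BL}. By Theorem~\ref{thm:obs}(a), a counterexample cannot have a knotted spanning edge.
\item What is the least number of vertices of an evasive $3$-ball with no knotted spanning edge?
\end{compactitem}

\end{document}
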